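\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}

\title{Heights and integer points of convex semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the smallest integer point of a convex semialgebraic set in $\R^k$ defined by polynomials of degree $d$ with $\tau$--bit coefficients. The bound is $\tau d^{O(k)}$ bits, which is optimal, when the relative interior contains an integer point, and $\tau d^{O(k^2)}$ bits in general. This improves the bound $\tau d^{O(k^4)}$ of Khachiyan and Porkolab \cite{KP}, and extends to all open convex semialgebraic sets the optimal bound known for quasiconvex polynomial inequalities \cite{BHKMS,Heinz}.
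\end{abstract}

\maketitle

\section{Introduction}
We study the following question. A convex set $Y\subseteq\R^k$ is described by polynomial equations and inequalities with integer coefficients, and it contains an integer point: how large can its smallest integer point be? We say that $Y$ has \emph{format} $(k,d,\tau)$, where $d\geq2$ and $\tau\geq1$, if it is defined by a quantifier--free formula whose polynomials have degree at most $d$ and integer coefficients of absolute value at most $2^\tau$. The \emph{size} of an integer vector or matrix is $\log(2+M)$, where $M$ is the largest absolute value of an entry.\footnote{Logarithms are in base $2$. All constants in the $O$--notation are absolute, and no bound on sizes depends on the number of polynomials.}

Bounds of this type underlie the extensions of Lenstra's theorem \cite{Lenstra} to nonlinear integer programming in fixed dimension, see \cite{BHKMS,Heinz,HK,KP,SZ} and the survey \cite{HKLW}. Without convexity no computable bound exists, by the negative solution of Hilbert's tenth problem. With convexity, the size cannot be smaller than $\tau d^{k-1}$, as shown by the open convex set
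\begin{equation}\label{eq:example}
\{x_1>2^\tau,\ x_2>x_1^d,\ \ldots,\ x_k>x_{k-1}^d\}.
\end{equation}

An upper bound with exponent linear in $k$ was proved by Bank, Heintz, Krick, Mandel and Solern\'o \cite{BHKMS} for systems $P_i\leq0$ in which every $P_i$ is a quasiconvex polynomial, see also \cite{Heinz}. This hypothesis is restrictive: it fails, for instance, for the minors describing a linear matrix inequality. For arbitrary convex semialgebraic sets Khachiyan and Porkolab \cite{KP} proved the bound $\tau d^{O(k^4)}$, which to our knowledge has not been improved, even for open sets. Our first result determines the order of the exponent for open sets and, more generally, for points of the relative interior $\ri Y$.

\begin{theorem}\label{thm:interior}
Let $Y\subseteq\R^k$ be a convex set of format $(k,d,\tau)$. If $\ri Y$ contains an integer point, then it contains one of size at most $\tau d^{O(k)}$.
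\end{theorem}

By \eqref{eq:example} this is optimal up to the constant in the exponent. It is also the bound one has for \emph{real} points. The quasiconvex case is included, because $P_i\leq 0$ and $P_i<1$ have the same integer solutions.

The obstacle to the existence of integer points is the space of linear forms which are bounded on $Y$,
\[
W(Y):=\{a\in\R^k\mid \sup_{x\in Y}|a\cdot x|<\infty\}.
\]
If it contains no nonzero integer vector, the flatness theorem yields a small integer point at once. Otherwise we restrict to a fiber of all the integer forms in $W(Y)$ simultaneously. For this we need $W(Y)$ to have height $\tau d^{O(k)}$, which is our main technical result (Theorem \ref{thm:height}). To prove it we let a point go to infinity inside $Y$, keeping every defining polynomial close to its maximum on a large ball. Along this path suitable gradients span a subspace converging to $W(Y)$, and the height of the limit can be read off a Newton polygon.

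\begin{remark}
One could instead find $W(Y)$ by dividing out one recession direction after another, or restrict to one flat direction at a time. Each of the up to $k$ steps may multiply the size of the coefficients by $d^{O(k)}$, so these approaches do not give Theorem \ref{thm:interior}.
\end{remark}

Integer points on the boundary require a recursion, whose depth is controlled by the faces of $Y$. Let $r(Y)$ be the largest length $r$ of a chain $Y\supsetneq F_1\supsetneq\cdots\supsetneq F_r$ of unbounded faces. Then $r(Y)\leq k-1$, and $r(Y)=0$ if $Y$ is open or if its relative boundary contains no half--line. We prove the following (Theorem \ref{thm:general} also covers optimal solutions).

\begin{theorem}\label{thm:generalintro}
Let $Y\subseteq\R^k$ be a convex set of format $(k,d,\tau)$. If $Y$ contains an integer point, then it contains one of size at most
\[
\tau d^{O(k(r(Y)+1))}\leq\tau d^{O(k^2)}.
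\]
\end{theorem}

The exponent is therefore optimal on every class of sets on which $r$ is bounded. We do not settle whether it is linear in $k$ for all convex sets: there the gap between $k$ and $k^4$ is only reduced to a gap between $k$ and $k^2$.

\subsection{Convex integer programming in fixed dimension}
The algorithm of \cite{KP} minimizes a linear form over $Y\cap\Z^k$ in time $\tau^{O(1)}m^{O(k^2)}d^{O(k^4)}$, where $m$ is the number of atoms of the formula (see \cite[Section 3.1]{HKLW}). Our bounds give the following improvement, proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm with the following specification. The input is a formula with $m$ atoms defining a convex set $Y$ of format $(k,d,\tau)$, an integer $r\geq r(Y)$, and $c\in\Z^k$ of size at most $\tau$. The algorithm decides whether $\min\{c\cdot x\mid x\in Y\cap\Z^k\}$ is infeasible or unbounded, and otherwise returns an optimal solution, in
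\[
\tau^{O(1)}(km)^{O(k)}d^{O(k(r+1))}
\]
bit operations. One can always take $r=k-1$, and $r=0$ if $Y$ is open.
\end{theorem}

We also record three consequences. In the first two, the results of \cite{KP} give the exponent $k^4$. The third improves the bound $\tau d^{O(k^3)}$ of Safey El Din and Zhi \cite{SZ}.

\begin{corollary}\label{cor:apps}\leavevmode
\begin{enumerate}
\item Let $Y\subseteq\R^k$ be convex and defined by a prenex formula with quantifier blocks of lengths $n_1,\ldots,n_\omega$, degrees at most $d$ and coefficients bounded by $2^\tau$. If $Y$ has an integer point, it has one of size $\tau d^{O(k^2)\prod O(n_i)}$. If $Y$ is open, $k^2$ can be replaced by $k$.
\item Let $A(x)=A_0+\sum_{i=1}^kx_iA_i$, where the $A_i$ are symmetric $n\times n$ integer matrices of size at most $\tau$, and $n\geq2$. If $A(x)\succ0$ has an integer solution, it has one of size $\tau n^{O(k)}$. For $A(x)\succeq0$ the bound is $\tau n^{O(k^2)}$.
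\item If a convex set of format $(k,d,\tau)$ has a rational point, it has one whose numerators and common denominator have size $\tau d^{O(k^2)}$.
\end{enumerate}
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:heights} contains a sampling result with parameters (Proposition \ref{prop:sample}), from which we bound the heights of the affine hull of $Y$ and of $W(Y)$. In Section \ref{sec:interior} we combine these bounds with the flatness theorem and prove Theorem \ref{thm:interior}. Section \ref{sec:general} deals with boundary points and with the algorithm.

\section{Heights of convex semialgebraic sets}\label{sec:heights}

\subsection{Heights and lattices}
\begin{notation}
We write $|x|$ for the euclidean norm, $B(x,\rho)$ for the closed ball, and $\aff Y$ for the affine hull. For a polynomial $P$ we let $\|P\|$ be the sum of the absolute values of its coefficients, so that $\|PQ\|\leq\|P\|\|Q\|$. If $P_1,\ldots,P_m$ are the distinct polynomials describing a set of format $(k,d,\tau)$, then $\log m\leq(\tau+2)(d+1)^k$, and hence
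\begin{equation}\label{eq:norms}
\log(\|P_1\|+\cdots+\|P_m\|)\leq\tau d^{O(k)}.
\end{equation}

An \emph{integral map} is an injective map $\varphi:\R^j\to\R^k$ of the form $\varphi(z)=b+Bz$, with $b$ and $B$ integral; we allow $j=0$. Its size is the size of $(b,B)$. If $\varphi$ has size $\sigma$ and $Y$ has format $(k,d,\tau)$, then $\varphi^{-1}(Y)$ has format $(j,d,(\tau+\sigma)d^{O(k)})$.
\end{notation}

We denote by $h$ the absolute logarithmic Weil height \cite[Chapter 1]{BG}. It is Galois invariant, and $h(a/b)=\log\max\{|a|,|b|\}$ for coprime integers. Moreover $h(\alpha\beta^{\pm1})\leq h(\alpha)+h(\beta)$ and $h(\alpha\pm\beta)\leq h(\alpha)+h(\beta)+1$. A $j\times j$ determinant with entries of height at most $H$ has height at most $j^2H+\log j!$. A root of a nonzero $\Phi\in\Z[T]$ has height at most $\log\|\Phi\|$ and, if nonzero, modulus between $\|\Phi\|^{-1}$ and $\|\Phi\|$.

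\begin{definition}
Let $H\geq1$. An affine subspace $L\subseteq\R^k$ has \emph{height at most} $H$ if it is defined by linear equations whose coefficients are real algebraic numbers of height at most $H$.
\end{definition}

\begin{lemma}\label{lem:lattice}
If $L$ has height at most $H$ and contains an integer point, then $L\cap\Z^k=\varphi(\Z^j)$ for an integral map $\varphi$ of size $k^{O(1)}H$.
\end{lemma}
\begin{proof}
Add to the equations of $L$ all their Galois conjugates. This does not change the rational solutions. The reduced row echelon form of the enlarged system is Galois invariant, hence rational. Its entries are quotients of minors of order at most $k$, so they have height $k^{O(1)}H$. Clearing denominators we get $L\cap\Q^k=p+\sum_{i=1}^j\Q v_i$, where the $v_i\in\Z^k$ are independent and $|p|,|v_i|\leq2^{k^{O(1)}H}$. The lattice $\Z^k\cap\sum\Q v_i$ has a basis contained in the parallelepiped $\Pi=\sum[0,1]v_i$, for instance a basis which is triangular and reduced with respect to the $v_i$. Any integer point of $L$ can be moved into $p+\Pi$ by an integer combination of the $v_i$.
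\end{proof}

The bound in the next lemma does not involve the degree of $\Phi$. This will be essential.

\begin{lemma}\label{lem:newton}
Let $\Phi\in\Z[S,T]$ be a nonzero polynomial in two variables, and let $\Phi(s_\nu,g_\nu)=0$ for real sequences with $s_\nu\to+\infty$. Along a subsequence, either $g_\nu=0$ for all $\nu$, or $g_\nu/s_\nu^e\to\gamma$, where $e\in\Q$ and $\gamma\neq0$ is algebraic with $h(\gamma)\leq\log\|\Phi\|$.
\end{lemma}
\begin{proof}
For large $s$ the roots of $\Phi(s,\cdot)$ are given by finitely many convergent Puiseux series in $1/s$, and along a subsequence $g_\nu$ is given by one of them. Suppose that it is nonzero, with leading term $\gamma s^e$. Write $\Phi=\sum\phi_{ab}S^aT^b$. Then $\sum\phi_{ab}\gamma^b=0$, where the sum is over the monomials of $\Phi$ which maximize $a+eb$. These have distinct exponents $b$, so $\gamma$ is a root of a nonzero integer polynomial of norm at most $\|\Phi\|$.
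\end{proof}

\subsection{Sample points depending on parameters}
We will use the following result from \cite[Theorem 1.3.1]{BPR96} and \cite[Chapters 13 and 14]{BPR}.

\begin{theorem}[Basu, Pollack, Roy]\label{thm:qe}
Consider a prenex formula with $\ell\geq1$ free variables, quantifier blocks of lengths $n_1,\ldots,n_\omega$, degrees at most $d$ and integer coefficients bounded by $2^\tau$. It defines a set of format
\[
\bigl(\ell,\ d^{\prod O(n_i)},\ \tau d^{O(\ell)\prod O(n_i)}\bigr).
\]
Moreover, emptiness of a set of format $(k,d,\tau)$ given by a formula with $m$ atoms can be decided in $\tau^{O(1)}(md)^{O(k)}$ bit operations.
\end{theorem}

We also need sample points of a family of sets, with control on the coefficients of their equations. The proof below deforms the problem to a complete intersection with pure powers as leading terms and passes to the limit, as in the critical point method of \cite{Renegar,BPR96}. With $p$ parameters this complete intersection is a polar variety of dimension $p$. Approximating a singular $p$--dimensional set by such varieties, as we do in Proposition \ref{prop:hull}, is a technique of Barone and Basu \cite{BB} and of Basu and Lerario \cite{BL}.

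\begin{proposition}\label{prop:sample}
Let $S=(S_1,\ldots,S_p)$ and $X=(X_1,\ldots,X_k)$, with $p\geq0$. Let $G_1,\ldots,G_m\in\Z[S,X]$ be nonzero, of degree at most $d$ in $X$ and at most $E$ in $S$, with $\sum\|G_j\|\leq2^\tau$. Let $s\in\R^p$, and let $K\subseteq\R^k$ be a nonempty set defined by a Boolean combination of sign conditions on the $G_j(s,\cdot)$.

Then there is $x\in K$ with the following property. For every $F\in\Z[X]$ with $\deg F\leq kd$ and $\|F\|\leq2^\tau$, there is a nonzero $\Phi\in\Z[S,T]$ such that
\[
\Phi(s,F(x))=0,\qquad\deg\Phi\leq(E+1)d^{O(k)},\qquad\log\|\Phi\|\leq\tau d^{O(k)}.
\]
\end{proposition}
\begin{proof}
Shrinking $K$, we may assume that every $G_j(s,\cdot)$ has a prescribed sign. Introduce a new variable $X_0$, and replace $\pm G_j>0$ by $\pm X_0G_j-1\geq0$, and $G_j=0$ by $G_j\geq0$ and $-G_j\geq0$. The new set is nonempty and projects into $K$, while $k,d,\tau$ grow by at most one. So we may assume $K=\{x\mid G_j(s,x)\geq0\text{ for all }j\}$.

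The function $q(x)=\sum_j\min\{G_j(s,x),0\}^2$ is $C^1$ and vanishes exactly on $K$. Put $H=\sum_iX_i^{2d+2}$, and for $\varepsilon>0$ let $x_\varepsilon$ be a global minimizer of $q+\varepsilon H$. For a fixed $y\in K$ we have $q(x_\varepsilon)+\varepsilon H(x_\varepsilon)\leq\varepsilon H(y)$. Hence $x_\varepsilon$ is bounded and $q(x_\varepsilon)\to0$. Choose a sequence $\varepsilon\to0$ along which $x_\varepsilon$ converges to a point $x\in K$ and the set $J=\{j\mid G_j(s,x_\varepsilon)<0\}$ is constant. With $Q=\sum_{j\in J}G_j^2$ and $u=1/((2d+2)\varepsilon)$, the point $(S,U,X)=(s,u,x_\varepsilon)$ satisfies
\begin{equation}\label{eq:rule}
X_i^{2d+1}=-U\,\frac{\partial Q}{\partial X_i}(S,X),\qquad i=1,\ldots,k.
\end{equation}

Use \eqref{eq:rule} as a rewriting rule. One application to a term lowers its degree in $X$, raises its degree in $(S,U)$ by at most $2E+1$, and multiplies its norm by at most $A=2d\cdot2^{2\tau}$. Let $\mathcal M$ be the set of the $D=(2d+1)^k$ monomials in $X$ with all exponents at most $2d$. For $\mu\in\mathcal M$ the polynomial $F\mu$ has degree at most $3kd$. After at most $3kd$ rounds of rewriting it becomes $\sum_{\nu\in\mathcal M}M_{\mu\nu}(S,U)\,\nu$, where the $M_{\mu\nu}$ are integer polynomials with
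\[
\deg M_{\mu\nu}\leq3kd(2E+1),\qquad\sum_\nu\|M_{\mu\nu}\|\leq2^\tau A^{3kd}.
\]

The vector $(\nu(x_\varepsilon))_{\nu\in\mathcal M}$ is nonzero, since $1\in\mathcal M$. It is an eigenvector of $M(s,u)$ with eigenvalue $F(x_\varepsilon)$. So $\chi(S,U,T)=\det(T\mathbf{1}-M)$ vanishes at $(s,u,F(x_\varepsilon))$. This polynomial is monic in $T$, has degree at most $3kd(2E+1)D$, and satisfies $\|\chi\|\leq(1+2^\tau A^{3kd})^D$. Let $\Phi\in\Z[S,T]$ be its leading coefficient with respect to $U$. Dividing $\chi(s,u,F(x_\varepsilon))=0$ by $u^{\deg_U\chi}$ and letting $\varepsilon\to0$, we obtain $\Phi(s,F(x))=0$.
\end{proof}

The following bounds are well known.

\begin{corollary}\label{cor:real}
Let $Y$ be a nonempty set of format $(k,d,\tau)$. There is $R=2^{\tau d^{O(k)}}$ such that:
\begin{enumerate}
\item $Y$ meets $B(0,R)$;
\item if $Y$ has nonempty interior, it contains a ball $B(x,1/R)$ with $|x|\leq R$;
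\item if $c\in\Z^k$ has size at most $\tau$ and $\inf_Yc\cdot x$ is finite, then $|\inf_Yc\cdot x|\leq R$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) use \eqref{eq:norms} and Proposition \ref{prop:sample} with $p=0$ and $F=X_i$. For (2) apply it to the part of $Y$ where none of the nonzero defining polynomials $P_j$ vanishes, taking also $F=P_j$. This bounds $|x|$ and $1/|P_j(x)|$ by $2^{\tau d^{O(k)}}$, so all signs are constant on a ball of the stated radius. For (3), the infimum is a root of one of the nonzero polynomials which describe $\{c\cdot x\mid x\in Y\}$ in Theorem \ref{thm:qe}.
\end{proof}

\subsection{The affine hull}
\begin{proposition}\label{prop:hull}
If $Y$ is a nonempty convex set of format $(k,d,\tau)$, then $\aff Y$ has height at most $\tau d^{O(k)}$.
\end{proposition}
\begin{proof}
Let $p=\dim Y$, which we may assume is less than $k$. After permuting coordinates, $\aff Y$ is given by $x_j=\ell_j(x_1,\ldots,x_p)$ for $j>p$, with $\ell_j$ affine. The projection of $Y$ to $\R^p$ has nonempty interior. So it contains a point $s$ whose coordinates are algebraically independent over the field generated by the coefficients of the $\ell_j$.

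The fiber of $Y$ over $s$ is a single point. Apply Proposition \ref{prop:sample} to this fiber, with the first $p$ coordinates as parameters and $F=X_j$. We get a nonzero $\Phi\in\Z[S,T]$, of degree $\Delta\leq d^{O(k)}$ and with $\log\|\Phi\|\leq\tau d^{O(k)}$, such that $\Phi(s,\ell_j(s))=0$. By the choice of $s$, the polynomial $\Phi(S,\ell_j(S))$ vanishes identically.

Let $\phi\in\Z[S]$ be a nonzero coefficient of $\Phi$ with respect to $T$, and let $e_1,\ldots,e_p$ be the standard basis. The polynomial $\phi(S)\prod_i\phi(S+e_i)$ is nonzero at some $z\in\{0,\ldots,(p+1)\Delta\}^p$. For $z'\in\{z,z+e_1,\ldots,z+e_p\}$, the number $\ell_j(z')$ is then a root of the nonzero integer polynomial $\Phi(z',T)$, and so has height at most $\tau d^{O(k)}$. The same bound follows for the slopes $\ell_j(z+e_i)-\ell_j(z)$, and then for the constant term of $\ell_j$.
\end{proof}

\subsection{The space of bounded linear forms}
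\begin{notation}
In this subsection $Y$ is a convex set of format $(k,d,\tau)$ with nonempty interior, described by distinct nonzero polynomials $P_1,\ldots,P_m$. We put
\[
W=W(Y),\qquad V=W^\perp,\qquad Y_t=Y\cap B(0,t),\qquad\|P\|_t=\sup_{Y_t}|P|.
\]
We always take $t$ so large that $Y_t$ contains a fixed ball. The letters $c,C$ denote positive constants which may depend on $Y$ and its description, but not on $t$. They will not enter the final bound.
\end{notation}

\begin{lemma}\label{lem:markov}
There is an integer $N_0\geq1$ such that, for large $t$, every polynomial $P$ of degree at most $d$ and every unit vector $u$,
\[
\|\partial_uP\|_t\leq C\|P\|_t,\qquad\text{and}\qquad\|\partial_uP\|_t\leq Ct^{-1/N_0}\|P\|_t\quad\text{if }u\in V.
\]
\end{lemma}
\begin{proof}
Markov's inequality on the segment from $x$ to $y$ gives $|\nabla P(x)\cdot(y-x)|\leq2d^2\|P\|_t$ for $x,y\in Y_t$. Consequently
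\begin{equation}\label{eq:markov}
\|\partial_vP\|_t\leq4d^2\|P\|_t\qquad\text{for all }v\in Y_t-Y_t.
\end{equation}
The first inequality follows, since $Y_t-Y_t$ contains a fixed ball around the origin.

Next we show that $V\subseteq Y-Y$. If $v\in V$ is not in the convex set $Y-Y$, there is $a\neq0$ with $a\cdot(y-y')\leq a\cdot v$ for all $y,y'\in Y$. Then $a\in W$, so $a\cdot v=0$. This is impossible, because $0$ is interior to $Y-Y$.

Thus, for $u$ in a fixed basis of $V$, the semialgebraic function $t\mapsto\sup\{\lambda\mid\lambda u\in Y_t-Y_t\}$ tends to infinity. It therefore eventually exceeds $t^{1/N_0}$ for some $N_0$. Apply \eqref{eq:markov} to $v=t^{1/N_0}u$ and use linearity in $u$.
\end{proof}

\begin{lemma}\label{lem:deep}
There is $c_0>0$ such that for all large $t$ some $x\in Y_t$ satisfies $|P_i(x)|\geq c_0\|P_i\|_t$ for $i=1,\ldots,m$.
\end{lemma}
\begin{proof}
By John's theorem, an affine change of coordinates places the closure of $Y_t$ between $B(0,1)$ and $B(0,k)$. For polynomials $Q_1,\ldots,Q_m$ of degree at most $d$ we have
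\[
\prod_i\sup_{B(0,k)}|Q_i|\leq C\sup_{B(0,1)}\Bigl|\prod_iQ_i\Bigr|,
\]
with $C$ depending only on $k,d,m$. This follows from homogeneity and compactness, since a product of nonzero polynomials is nonzero. Hence $\prod_i\|P_i\|_t\leq C\|\prod_iP_i\|_t$. Any point of $Y_t$ where $|\prod_iP_i|$ is at least half its supremum has the required property.
\end{proof}

\begin{theorem}[Height of the space of bounded forms]\label{thm:height}
If $Y$ is a convex set of format $(k,d,\tau)$ with nonempty interior, then $W(Y)$ has height at most $\tau d^{O(k)}$.
\end{theorem}
\begin{proof}
Let $w=\dim W$; we may assume $0<w<k$. Put $N=(k+1)N_0$ and $t=s^N$, where $s$ is a large real number.

We first choose a point $x(s)\in Y_t$. The number $c_0\|P_i\|_t$ lies between a positive constant and $Cs^{dN}$. So there are integers $n_i\in[-1,dN+1]$, depending on $s$, with $s^{n_i}\leq c_0\|P_i\|_t<s^{n_i+1}$. By Lemma \ref{lem:deep} the set
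\[
K_s=\{x\in Y\mid |x|^2\leq s^{2N},\ \ s^2P_i(x)^2\geq s^{2n_i+2}\text{ for all }i\}
\]
is nonempty. It is described by polynomials in $\Z[S,X]$ evaluated at $S=s$. They have degree at most $2d$ in $X$ and at most $2dN+4$ in $S$. By \eqref{eq:norms} the sum of their norms is at most $2^{\tau d^{O(k)}}$, whatever $N$ and the $n_i$ are. Let $x(s)\in K_s$ be given by Proposition \ref{prop:sample}. Then
\begin{equation}\label{eq:deep}
\|P_i\|_t\leq Cs\,|P_i(x(s))|,\qquad i=1,\ldots,m.
\end{equation}

For $1\leq i\leq m$ and multi--indices $|\alpha|\leq d-1$, consider the vectors
\[
g_{i,\alpha}=\frac{\nabla\partial^\alpha P_i(x(s))}{P_i(x(s))}\in\R^k.
\]
Repeated use of Lemma \ref{lem:markov}, together with \eqref{eq:deep} and $t^{1/N_0}=s^{k+1}$, gives
\begin{equation}\label{eq:upper}
|g_{i,\alpha}|\leq Cs,\qquad|g_{i,\alpha}\cdot u|\leq Cs^{-k}\quad\text{for unit vectors }u\in V.
\end{equation}
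We claim that, on the other hand,
\begin{equation}\label{eq:lower}
\max_{i,\alpha}|g_{i,\alpha}\cdot a|\geq c\quad\text{for unit vectors }a\in W.
\end{equation}
Indeed, there is $R$ such that $Y$ has width less than $R$ in every unit direction $a\in W$. Then $x(s)+Ra\notin Y$. Membership in $Y$ depends only on the signs of the $P_i$, so $P_i(x(s)+\lambda a)=0$ for some $i$ and some $\lambda\in[0,R]$. By Taylor's formula
\[
|P_i(x(s))|\leq\sum_{j=1}^d\frac{R^j}{j!}|\partial_a^jP_i(x(s))|\leq C\max_{|\alpha|\leq d-1}|\partial_a\partial^\alpha P_i(x(s))|,
\]
which proves \eqref{eq:lower}.

Denote by $g'$ the orthogonal projection of a vector $g$ to $W$. By \eqref{eq:lower}, the Gram matrix $\sum g'_{i,\alpha}(g'_{i,\alpha})^T$ has all its eigenvalues on $W$ at least $c^2$. The number of pairs $(i,\alpha)$ does not depend on $s$. So, by the Cauchy--Binet formula, there are $w$ of our vectors, say $g_1,\ldots,g_w$, for which $|g_1'\wedge\cdots\wedge g_w'|$ is bounded below by a positive constant. By \eqref{eq:upper},
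\[
|g_1\wedge\cdots\wedge g_w-g_1'\wedge\cdots\wedge g_w'|\leq Cs^{w-1-k}\longrightarrow0.
\]
Since $g_1'\wedge\cdots\wedge g_w'$ spans the line $\Lambda^wW$, the line spanned by $g_1\wedge\cdots\wedge g_w$ converges to $\Lambda^wW$ in the projective space of $\Lambda^w\R^k$.

Restrict to a sequence $s\to\infty$ along which the $w$ chosen pairs $(i,\alpha)$ are constant. The converging line then has homogeneous coordinates $F_I(x(s))$, where the $F_I\in\Z[X]$ are the maximal minors of the matrix with the corresponding rows $\nabla\partial^\alpha P_i$. They satisfy $\deg F_I\leq kd$ and $\log\|F_I\|\leq\tau d^{O(k)}$. By the choice of $x(s)$ there are nonzero $\Phi_I\in\Z[S,T]$ with
\[
\Phi_I(s,F_I(x(s)))=0,\qquad\log\|\Phi_I\|\leq\tau d^{O(k)},
\]
and with degrees bounded independently of $s$. There are finitely many such polynomials, so along a subsequence the $\Phi_I$ are constant.

By Lemma \ref{lem:newton}, along a further subsequence each $F_I(x(s))$ is either zero or asymptotic to $\gamma_Is^{e_I}$, with $\gamma_I\neq0$ and $h(\gamma_I)\leq\tau d^{O(k)}$. Divide by the largest of the powers $s^{e_I}$ and pass to the limit. We find a generator $\omega$ of $\Lambda^wW$ whose $I$--th coordinate is either $0$ or $\gamma_I$. The equations $a\wedge\omega=0$ define $W$, and their nonzero coefficients are, up to sign, coordinates of $\omega$.
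\end{proof}

\section{The interior case}\label{sec:interior}
We recall the flatness theorem, in the form proved in \cite{KL}.

\begin{theorem}[Khinchine; Kannan, Lov\'asz]\label{thm:flat}
There is an integer $f_k=O(k^2)$ with the following property. If a convex body $K\subset\R^k$ satisfies $\max_Kc\cdot x-\min_Kc\cdot x>f_k$ for every nonzero $c\in\Z^k$, then its interior contains an integer point.
\end{theorem}

Call a convex set $Z\subseteq\R^j$ \emph{wide} if it has nonempty interior and $W(Z)\cap\Z^j=\{0\}$. By convention $\R^0$ is wide.

\begin{lemma}\label{lem:wide}
A wide convex set $Z$ of format $(k,d,\tau)$ has an interior integer point of size at most $\tau d^{O(k)}$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:real}(2), $Z$ contains a ball $B(y_0,\rho)$ with $|y_0|,1/\rho\leq2^{\tau d^{O(k)}}$. Let $c\in\Z^k$ be nonzero with $|c|\leq f_k/\rho$. The form $c\cdot y$ is unbounded on $Z$, so the set
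\[
\{y\in Z\mid|c\cdot y|>\lceil|c||y_0|\rceil+f_k\}
\]
is nonempty. It has format $(k,d,\tau d^{O(k)})$, and by Corollary \ref{cor:real}(1) it contains a point $y_c$ with $|y_c|\leq2^{\tau d^{O(k)}}$.

Let $K\subseteq Z$ be the convex hull of the ball and of the finitely many points $y_c$. Every nonzero $c\in\Z^k$ varies by more than $f_k$ on $K$: use $y_c$ if $|c|\leq f_k/\rho$, and the ball otherwise. Now apply Theorem \ref{thm:flat}.
\end{proof}

The next proposition is used for both main theorems. We will need the following fact \cite[Theorem 6.7]{Rock}: if the image of an affine map $\varphi$ meets $\ri Y$, then
\begin{equation}\label{eq:ri}
\ri\varphi^{-1}(Y)=\varphi^{-1}(\ri Y).
\end{equation}

\begin{proposition}\label{prop:step}
Let $Y$ be a convex set of format $(k,d,\tau)$ and let $x^*\in Y\cap\Z^k$. There is an integral map $\varphi:\R^j\to\R^k$ of size at most $\tau d^{O(k)}$, with $x^*\in\varphi(\Z^j)$, such that one of the following holds:
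\begin{enumerate}
\item[(A)] the image of $\varphi$ meets $\ri Y$, and $\varphi^{-1}(Y)$ is wide;
\item[(B)] the image of $\varphi$ does not meet $\ri Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:hull} and Lemma \ref{lem:lattice}, we have $\aff Y\cap\Z^k=\varphi_1(\Z^n)$ for an integral map $\varphi_1$ of size $\tau d^{O(k)}$. If its image misses $\ri Y$, or if $n=0$, take $\varphi=\varphi_1$. Otherwise, since $\varphi_1$ maps into $\aff Y$, the set $Y_1=\varphi_1^{-1}(Y)$ has nonempty interior, equal to $\varphi_1^{-1}(\ri Y)$. Its format is $(n,d,\tau d^{O(k)})$.

By Theorem \ref{thm:height} and Lemma \ref{lem:lattice}, the lattice $W(Y_1)\cap\Z^n$ has a basis $a_1,\ldots,a_w$ of size $\tau d^{O(k)}$. Put
\[
\pi(z)=(a_1\cdot z,\ldots,a_w\cdot z),\qquad q=\pi(\varphi_1^{-1}(x^*)),\qquad L=\pi^{-1}(q).
\]
The set $\pi(Y_1)$ is bounded, so $q\in\Z^w$ has size $\tau d^{O(k)}$ by Corollary \ref{cor:real}(3). By Lemma \ref{lem:lattice}, $L\cap\Z^n=\varphi_2(\Z^j)$ for an integral map $\varphi_2$ of size $\tau d^{O(k)}$. As $L$ is rational, it is the image of $\varphi_2$. Set $\varphi=\varphi_1\circ\varphi_2$. If $L$ misses the interior of $Y_1$, then (B) holds.

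Assume instead that $Y_1$ contains a ball $B$ centered at a point of $L$. Then $\varphi^{-1}(Y)$ has nonempty interior. A nonzero integer form bounded on $\varphi^{-1}(Y)$ would give a vector $a\in\Z^n$ such that $a\cdot z$ is nonconstant on $L$ and bounded on $Y_1\cap L$. We show that this is impossible.

Since $\pi(Y_1)$ is bounded and $\pi(B)$ is a neighborhood of $q$, there is $\lambda>0$ such that for each $z\in Y_1$ some $z'\in B$ satisfies $\pi(z')-q=-\lambda(\pi(z)-q)$. Then
\[
\frac{\lambda z+z'}{1+\lambda}\in Y_1\cap L.
\]
As $a$ is bounded on $B$ and on $Y_1\cap L$, it is bounded on $Y_1$. Hence $a$ is a combination of $a_1,\ldots,a_w$, and it is constant on $L$. Thus (A) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Apply Proposition \ref{prop:step} to an integer point $x^*\in\ri Y$. Case (B) cannot occur, because $x^*$ is in the image of $\varphi$. So $\varphi^{-1}(Y)$ is wide, of format $(j,d,\tau d^{O(k)})$. By Lemma \ref{lem:wide} it has an interior integer point $y$ of size $\tau d^{O(k)}$. The integer point $\varphi(y)$ has size $\tau d^{O(k)}$, and it lies in $\ri Y$ by \eqref{eq:ri}.
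\end{proof}

\section{The general case}\label{sec:general}
\subsection{Preliminaries}
A \emph{face} of a convex set $Y$, not necessarily closed, is a convex subset $F$ containing every segment of $Y$ whose relative interior meets $F$. We use the following facts from \cite[Section 18]{Rock}. The relative interiors of the nonempty faces partition $Y$, and a proper face has smaller dimension than $Y$. For a nonempty convex $C\subseteq Y$, the smallest face $F$ containing $C$ is the one with $\ri C\subseteq\ri F$.

\begin{lemma}\label{lem:half}
If $H$ is an open half--space meeting $Y$, then $r(Y\cap H)\leq r(Y)$.
\end{lemma}
\begin{proof}
Let $G$ be a nonempty face of $Y\cap H$, and let $F$ be the smallest face of $Y$ containing it. Then $F\cap H$ is a face of $Y\cap H$ whose relative interior $H\cap\ri F$ contains $\ri G$. Hence $G=F\cap H$. The map $G\mapsto F$ therefore preserves strict inclusions, as well as unboundedness.
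\end{proof}

\subsection{Integer points on the boundary}
The following statement contains Theorem \ref{thm:generalintro}, which is the case $c=0$.

\begin{theorem}\label{thm:general}
Let $Y$ be a convex set of format $(k,d,\tau)$, let $r=r(Y)$, and let $c\in\Z^k$ have size at most $\tau$. If $c\cdot x$ attains its minimum on $Y\cap\Z^k$, then it attains it at a point of size at most $\tau d^{O(k(r+1))}$.
\end{theorem}
\begin{proof}
Let $x^*$ be a minimizer. We construct integral maps $\psi_0=\mathrm{id},\psi_1,\ldots$, each having $x^*$ as the image of an integer point. Given $\psi_n$, we stop if $Y_n=\psi_n^{-1}(Y)$ is bounded. Otherwise we apply Proposition \ref{prop:step} to $Y_n$ and $\psi_n^{-1}(x^*)$, and put $\psi_{n+1}=\psi_n\circ\varphi$. We stop with $\psi_{n+1}$ in case (A), and continue in case (B). Each step multiplies the bounds on sizes by $d^{O(k)}$.

Let $A_n$ be the image of $\psi_n$, and let $F_n$ be the smallest face of $Y$ containing $Y\cap A_n$. Then $F_0=Y$ and $F_{n+1}\subseteq F_n$. Moreover $Y\cap A_n=F_n\cap A_n$, and $A_n$ meets $\ri F_n$. By \eqref{eq:ri} we get
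\[
\ri(Y\cap A_n)=A_n\cap\ri F_n.
\]
In case (B) the subspace $A_{n+1}\subseteq A_n$ misses this set, so it misses $\ri F_n$. Since it meets $\ri F_{n+1}$, we have $F_{n+1}\neq F_n$. Finally, $F_n$ is unbounded whenever $Y_n$ is. So the construction stops after at most $r+1$ steps.

We end with an integral map $\psi$ of size $\tau d^{O(k(r+1))}$ such that $Z=\psi^{-1}(Y)$ is bounded or wide. If $Z$ is bounded, Corollary \ref{cor:real}(3) applied to the coordinates shows that $x^*$ itself has size $\tau d^{O(k(r+1))}$. If $Z$ is wide, Lemma \ref{lem:wide} gives a point $x'\in Y\cap\Z^k$ of this size. This proves the theorem when $c=0$.

For general $c$ it remains to treat the case where $Z$ is wide. Put $v=c\cdot x^*$ and $f(y)=c\cdot\psi(y)$. We claim that $f$ is bounded below on $Z$. Suppose not, and let $Z^-=Z\cap\{f<v\}$, a convex set with nonempty interior. Given $y\in Z$, choose $y'\in Z$ with $f(y')<\min\{v,2v-f(y)\}$. Both $y'$ and the midpoint $y''$ of $y$ and $y'$ lie in $Z^-$, and $y=2y''-y'$. Hence every form bounded on $Z^-$ is bounded on $Z$, and $Z^-$ is wide. By Lemma \ref{lem:wide} it contains an integer point, contradicting the minimality of $v$.

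Now $\inf_Zf\leq v\leq c\cdot x'$, so $v$ has size $\tau d^{O(k(r+1))}$ by Corollary \ref{cor:real}(3). The integer points of $Y\cap\{c\cdot x<v+1\}$ are exactly the minimizers. By Lemma \ref{lem:half} and the case $c=0$, this set has an integer point of size $\tau d^{O(k(r+1))}$.
\end{proof}

\subsection{The search in a box}
Once a box is known, the problem is solved by a variant of Lenstra's method \cite{Lenstra}. We give the details because our sets need not be closed or full--dimensional, and because the sizes must not grow by a factor $d^{O(k)}$ at each level. We use two results on a lattice $\Lambda\subset\R^k$ with shortest nonzero vector of length $\lambda(\Lambda)$. Shortest and closest vectors in a rational lattice can be computed in time $k^{O(k)}$ times a polynomial in the input length \cite{Kannan}. The covering radius of the dual lattice is at most $k/(2\lambda(\Lambda))$ \cite{Ban}.

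\begin{proposition}\label{prop:box}
Let $\beta\geq1$ be an integer, and let $Z\subseteq[-2^\beta,2^\beta]^k$ be a convex set of format $(k,d,\beta)$, given by a formula with $m$ atoms. In $\beta^{O(1)}(kmd)^{O(k)}$ bit operations one can find an integer point of $Z$ or report that there is none.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:qe} we may assume $Z\neq\emptyset$. Let $\varepsilon=2^{-k(\beta+10k)}$ and $I=[-\varepsilon,\varepsilon]^k$. Call a point of $\varepsilon\Z^k$ \emph{admissible} if it is a vertex of a closed cube of this grid which meets $Z$. Admissible points lie in $Z+I$. Let $f$ be a rational affine function. Using emptiness tests and bisection, we can either certify that $f<2$ on $Z$, or find a grid cube meeting $Z\cap\{f\geq2\}$. In the second case some vertex $v$ of this cube is admissible and has $f(v)\geq2$.

Start with a full--dimensional simplex $\Delta$ spanned by vertices $v_0,\ldots,v_k$ of a grid cube meeting $Z$. Let $\lambda_0,\ldots,\lambda_k$ be its barycentric coordinates. As long as $|\lambda_i|\geq2$ somewhere on $Z$ for some $i$, replace $v_i$ by an admissible $v$ with $|\lambda_i(v)|\geq2$. This at least doubles the volume, so it happens $k^{O(1)}\beta$ times. Let $M$ be the final matrix with columns $v_i-v_0$. Then
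\[
\Delta\subseteq Z+I,\qquad Z\subseteq v_0+M[-2,2]^k,\qquad|\det M|\geq\varepsilon^k,\qquad|M|\leq k2^{\beta+2},
\]
where $|M|$ is the operator norm. Recall that $|M^{-1}|\leq|M|^{k-1}/|\det M|$. Compute a nonzero $c\in\Z^k$ minimizing $|M^Tc|$.

Suppose first that $|M^Tc|>2k^3$. Minkowski's theorem gives $|\det M|\geq1$, and so $|M^{-1}|\leq(k2^{\beta+2})^{k-1}$. The dual lattice $M^{-1}\Z^k$ has covering radius less than $1/(4k^2)$. A closest vector computation thus gives $x\in\Z^k$ with $|M^{-1}(x-\bar v)|<1/(4k^2)$, where $\bar v$ is the barycenter of $\Delta$. It follows that $\lambda_i(x)\geq1/(2k+2)$ for all $i$. Moving $x$ by a vector of $2I$ changes each $\lambda_i$ by at most $2k\varepsilon|M^{-1}|\leq1/(2k+2)$. Therefore
\[
x+2I\subseteq\Delta\subseteq Z+I.
\]
This forces $x\in Z$. Otherwise some $a\neq0$ would satisfy $a\cdot z\leq a\cdot x$ on $Z$, and the maximum of $a$ on $x+2I$ would exceed its supremum on $Z+I$.

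Suppose now that $|M^Tc|\leq2k^3$. Then $c$ is primitive, of size $k^{O(1)}\beta$, and $|c\cdot(z-v_0)|\leq4k^4$ on $Z$. So the integer points of $Z$ lie on $O(k^4)$ hyperplanes $c\cdot z=q$. The extended euclidean algorithm completes $c$ to a unimodular matrix which, together with its inverse, has size $k^{O(1)}\beta$. Each hyperplane then gives an instance in dimension $k-1$, with $\beta$ replaced by $dk^{O(1)}\beta$.

The recursion has $k^{O(k)}$ nodes, and all numbers in it have size $(kd)^{O(k)}\beta$. Each node needs $\beta^{O(1)}(kd)^{O(k)}$ emptiness tests with $m+O(k)$ atoms, and at most two lattice computations.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:algo} and Corollary \ref{cor:apps}}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:algo}]
By Theorem \ref{thm:general}, feasibility is decided by applying Proposition \ref{prop:box} to the intersection of $Y$ with a box, where $\beta=\tau d^{O(k(r+1))}$. The same theorem shows that the optimal value, if it exists, has absolute value less than $2^{\beta_1}$, for an integer $\beta_1=\tau d^{O(k(r+1))}$.

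For an integer $n$ with $|n|\leq2^{\beta_1}$, Lemma \ref{lem:half} lets us test $Y\cap\{c\cdot x<n\}$ for integer points in the same way, with $\beta=\beta_1d^{O(k(r+1))}$. If the test is positive for $n=-2^{\beta_1}$, the problem is unbounded. Otherwise the minimum of a feasible problem is attained, and binary search finds an optimal solution with $O(\beta_1)$ tests.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
For (1), eliminate the quantifiers by Theorem \ref{thm:qe} and apply Theorem \ref{thm:interior} or Theorem \ref{thm:generalintro}.

For (2), both sets are convex and the first is open. They are defined by sign conditions on the principal minors of $A(x)$, so they have format $(k,n,\tau n^{O(k)})$.

For (3), let $Y$ be the given set. The cone $\{(x,t)\mid t>0,\ x/t\in Y\}$ is convex, and homogenizing shows that it has format $(k+1,d,\tau)$. Its integer points $(x,t)$ give exactly the rational points $x/t$ of $Y$. Apply Theorem \ref{thm:generalintro} to this cone.
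\end{proof}

\end{document}
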